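\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathfrak{E}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\bv}{{\bf v}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
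\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Berg}{Berg}

\title{Effective vanishing for tropical vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaveh and Manon showed that, after a sufficiently ample twist, the Euler characteristic of a tropical toric vector bundle equals the rank of its global sections. We give a uniform and sharp form of this vanishing theorem. If $\EE$ is globally generated of rank $r\geq 3$ on a complete toric variety of dimension $d$, the equality holds in every weight for $\EE\otimes(\det\EE)^{k}\otimes\LL$ whenever $\LL$ is nef and $k\geq\min\{d,r-2\}$. This exponent is optimal for every $r$ and $d$. We also prove an analogue of Skoda's division theorem, and we show that the Euler characteristic is nonnegative in every weight already for $k=1$. For the tautological bundle of a matroid we obtain vanishing for all nef twists. Finally, we study the role of matroid extensions and show that every extension class of bundles over $\P^1$ splits. No representability is assumed.
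\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Vanishing theorems in algebraic geometry are either asymptotic, like that of Serre, or effective, like those of Kodaira and Griffiths. In this paper we prove an effective vanishing theorem for the tropical toric vector bundles of Kaveh and Manon (\cite{KM}) and of Khan and Maclagan (\cite{KhM}). These objects arise from Klyachko's description of a toric vector bundle when filtrations of a vector space are replaced by filtrations of a matroid by flats.

For a tropical toric vector bundle $\EE$ on $X_\Sigma$ and a character $u$, one has a flat of global sections $H^0(X_\Sigma,\EE)_u$, its rank $h^0(X_\Sigma,\EE)_u$, and an Euler characteristic $\chi(X_\Sigma,\EE)_u$ (Section \ref{sec-prelim}). We use the terminology of \cite{KM,CK}.

\begin{definition}[Vanishing of higher cohomologies]
The \emph{higher cohomologies of $\EE$ vanish} if $\chi(X_\Sigma,\EE)_u=h^0(X_\Sigma,\EE)_u$ for every character $u$.
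\end{definition}

This is an identity between numbers. No higher cohomology groups are defined in those papers or in this one.

Kaveh and Manon prove that if $X_\Sigma$ is smooth and projective and $\LL$ is ample, then the higher cohomologies of $\EE\otimes\LL^{n}$ vanish for all large $n$ (\cite[Theorem 1.9]{KM}). Their threshold is found by inspecting one polyhedron for each flat of the matroid. Chong and Kaveh have since proved vanishing for the untwisted tautological bundle of a matroid (\cite[Theorem 1.4]{CK}). We know of no other criteria for this identity that apply to arbitrary matroids.

{\bf Effective vanishing.} We call a line bundle \emph{admissible} if it is nef, or if $X_\Sigma$ is smooth and it is the tensor product of the canonical bundle $\omega$ with an ample line bundle. For $r,d\geq1$ put
\[
\kappa(r,d)=\begin{cases}
\min\{d,r-2\} & \text{if } r\geq 3,\\
1 & \text{if } r=2 \text{ and } d\geq 2,\\
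0 & \text{otherwise.}
\end{cases}
\]
Our main result is the following (Sections \ref{sec-proofs} and \ref{sec-optimal}).

\begin{theorem}[Effective vanishing]\label{thm-main}
Let $\EE$ be a globally generated tropical toric vector bundle of rank $r$ on a complete toric variety $X_\Sigma$ of dimension $d$. If $k\geq\kappa(r,d)$ and $\LL$ is admissible, then the higher cohomologies of $\EE\otimes(\det\EE)^k\otimes\LL$ vanish.

The exponent is optimal for every $r$ and $d$. For each real $\theta$ with $0\leq\theta<\kappa(r,d)$ there are such a bundle $\EE$, with $X_\Sigma$ smooth and projective, and a line bundle $\LL$ with $c_1(\LL)-\theta c_1(\EE)$ ample, for which the higher cohomologies of $\EE\otimes\LL$ do not vanish.
\end{theorem}

Every bundle has a globally generated twist (\cite[Theorem 6.6]{KM}), so we obtain an explicit threshold in the theorem of Kaveh and Manon.

\begin{corollary}\label{cor-threshold}
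Let $\EE$ be any tropical toric vector bundle of rank $r$ on a smooth projective toric variety of dimension $d$, and let $\LL$ be ample. Choose $p\in\Z$ and $q\in\R$ so that $\EE\otimes\LL^p$ is globally generated and $q\,c_1(\LL)-c_1(\EE\otimes\LL^p)$ is nef. Put $n_0=p+\kappa(r,d)q$. Then the higher cohomologies of $\EE\otimes\LL^n$ vanish if $n\geq n_0$, and also if $(n-n_0)c_1(\LL)-c_1(\omega)$ is ample.
\end{corollary}

For a particular bundle the threshold of \cite{KM} may be the smaller one. However, there are infinitely many bundles on each $\P^d$ for which the last condition gives the exact threshold (Example \ref{ex-graph}). The dependence on $p$ cannot be removed, even for ample bundles on $\P^1$ (Example \ref{ex-ample}).

{\bf Division and positivity.} For a possibly different exponent we can also list the sections. Generating families are defined in Section \ref{subsec-gg}.

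\begin{theorem}[Division]\label{thm-division}
Let $\EE$ be as in Theorem \ref{thm-main}, with a generating family of $m$ sections $e_i$ of weights $w_i$. Let $k\geq\min\{d,m-r\}$, let $\LL$ be nef, and let $R$ be the polytope of $(\det\EE)^k\otimes\LL$. Then the higher cohomologies of $\FF=\EE\otimes(\det\EE)^k\otimes\LL$ vanish, and for all $u$,
\[
H^0(X_\Sigma,\FF)_u=\Span\{e_i\mid u-w_i\in R\}.
\]
\end{theorem}

The exponent $\min\{d,m-r\}$ is the one in Skoda's division theorem for holomorphic vector bundles (\cite{Skoda}). Over the complex numbers, Griffiths' theorem (\cite{Griffiths}) gives vanishing with a single power of the determinant. By Theorem \ref{thm-main} its literal analogue is false for tropical bundles. Its consequence for the Euler characteristic does survive.

\begin{theorem}[Positivity]\label{thm-positive}
If $\EE$ is as in Theorem \ref{thm-main} and $\LL$ is admissible, then $0\leq\chi(X_\Sigma,\EE\otimes\det\EE\otimes\LL)_u\leq r$ for all $u$.
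\end{theorem}

The factor $\det\EE$ is needed (Example \ref{ex-tangent}). We have not settled the following.

\begin{problem}
Does Theorem \ref{thm-positive} hold when $\EE$ is only assumed to be nef?
\end{problem}

{\bf Tautological bundles.} For the tautological bundle $\EE_\M$ of \cite[Theorem 1.6]{KM} no determinant is required.

\begin{theorem}\label{thm-taut}
Let $\M$ be a loop-free matroid on $\{1,\dots,m\}$ and let $\LL$ be a nef line bundle on the permutahedral variety $X_m$, with polytope $Q$. Then the higher cohomologies of $\EE_\M\otimes\LL$ vanish, and
\[
\chi(X_m,\EE_\M\otimes\LL)_u=\rank\{i\mid u-\delta_i\in Q\}.
\]
\end{theorem}

The theorem of Chong and Kaveh is the case $Q=\{0\}$. Summing over $u$ gives, on the nef cone, the combinatorial interpretation asked for in \cite[Problem 1.10]{KM}. See \cite{Eur} for the cohomology of tautological bundles of representable matroids, and \cite{Wang} for the positivity of related Euler characteristics.

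{\bf Matroid extension and splitting.} The rank of the global sections can grow when the matroid is enlarged. One might therefore hope to lower the exponent by passing to an equivalent bundle in the sense of \cite[Section 8]{KM}. Part (a) below shows that this does not improve the bound $r-2$ (Section \ref{sec-extension}).

\begin{theorem}\label{thm-extension}
\begin{itemize}
\item[(a)] For each $r\geq4$ there is a globally generated bundle $\EE$ of rank $r$ on $X_r$ such that, for every $\EE'$ equivalent to $\EE$, the higher cohomologies of $\EE'\otimes(\det\EE')^{r-3}$ do not vanish.
\item[(b)] Every tropical toric vector bundle over $\P^1$ is equivalent to a direct sum of line bundles.
\end{itemize}
\end{theorem}

Part (b) removes the modularity hypothesis from \cite[Theorem 1.16]{KM}. Extensions alone do not suffice for this (\cite[Theorem 1.17]{KM}), and whether restrictions help is left open in \cite[Section 9.1]{KM}.

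\begin{remark}
Our method is to extend the Euler characteristic to a function of convex sets and to follow it along the sublevel sets of a convex function. Its jumps are Euler characteristics of minors of the matroid. We show that the rank of the sections jumps by at least as much, and equality follows because both quantities run from $0$ to $r$. Convex chains were applied to tropical bundles in \cite{KM,CK}. The idea of doing Morse theory with the constructible function of a toric vector bundle is due to Treumann (\cite{Treumann}). Presentations of globally generated bundles by a matroid and a list of weights appear in \cite{LP,NW}.
\end{remark}

\noindent{\bf Notation:}
\begin{itemize}
\item $M$ and $N$ are dual lattices of rank $d$, and $\Sigma$ is a complete fan in $N_\R$ with primitive ray generators $\bv_\rho$. All line bundles are equivariant.
\item $\M$ is a loop-free matroid of rank $r$, identified with its ground set. Closure in $\M$ is written $\Span$.
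\item For a polytope $Q$ we put $h_Q(x)=\max_{q\in Q}\langle q,x\rangle$, and $Q^x$ is the face on which the maximum is attained.
\item The $\delta_i$ form the standard basis of $\R^I$. We write $\delta_S=\sum_{i\in S}\delta_i$, $\Delta_S=\conv\{\delta_i\mid i\in S\}$, $a(S)=\sum_{i\in S}a_i$ and $[n]=\{1,\dots,n\}$.
\item When $N=\Z^n/\Z\delta_{[n]}$, we allow the weights of a bundle to be vectors in $\Z^n$ with any fixed coordinate sum. A translation moves them into $M$.
\end{itemize}

\section{Preliminaries on tropical toric vector bundles}\label{sec-prelim}

\subsection{Sections and Euler characteristic}
We recall the definitions from \cite[Sections 4 and 6]{KM}. A tropical toric vector bundle $\EE=(\M,\Phi)$ is an integral piecewise linear map $\Phi:N_\R\to\Berg(\M)$. It is determined by the flats $F^x_t=\{e\mid\Phi(x)_e\geq t\}$. Piecewise linearity means that each $\sigma\in\Sigma$ has a basis $B_\sigma\subset\M$ and characters $w_{\sigma,b}\in M$ such that
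\begin{equation}\label{eq-adapted}
F^x_t=\Span\{b\in B_\sigma\mid\langle w_{\sigma,b},x\rangle\geq t\}\qquad(x\in\sigma,\ t\in\R).
\end{equation}
A line bundle is given by an integral function $\psi$ that is linear on the cones of $\Sigma$. It is nef exactly when $\psi=h_Q$ for a polytope $Q$. The function of $\det\EE$ equals $\sum_b w_{\sigma,b}$ on $\sigma$, and that of $\omega$ equals $-1$ on each $\bv_\rho$.

Let $\psi$ be any real function that is linear on the cones of $\Sigma$. For $u\in M$ put $F(x)=F^x_{\langle u,x\rangle-\psi(x)}$, and define
\begin{align*}
H^0(X_\Sigma,\EE(\psi))_u&=\bigcap_{\rho\in\Sigma(1)}F(\bv_\rho),\\
\chi(X_\Sigma,\EE(\psi))_u&=\sum_{\sigma\in\Sigma}(-1)^{\codim\sigma}\rank\bigcap_{\rho\in\sigma(1)}F(\bv_\rho).
\end{align*}
When $\psi$ is the function of $\LL$, these are the sections and the Euler characteristic of $\EE\otimes\LL$.

Let $\chi_c$ be the additive Euler characteristic, which takes the value $(-1)^j$ on a nonempty relatively open convex polyhedron of dimension $j$. The next lemma is a form of the invariance under refinement proved in \cite{CK}.

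\begin{lemma}\label{lem-integral}
We have $H^0(X_\Sigma,\EE(\psi))_u=\bigcap_{x\in N_\R}F(x)$ and
\[
\chi(X_\Sigma,\EE(\psi))_u=(-1)^d\int_{N_\R}\rank F(x)\,d\chi_c.
\]
\end{lemma}

\begin{proof}
Fix $\sigma$. The functions $f_b=w_{\sigma,b}+\psi-u$ are linear on $\sigma$, and there $F(x)=\Span\{b\mid f_b(x)\geq0\}$. On subsets of a basis, span commutes with intersection. Hence $\bigcap_{\rho\in\sigma(1)}F(\bv_\rho)$ and $\bigcap_{x\in\sigma}F(x)$ are both spanned by those $b$ with $f_b\geq0$ on $\sigma$. This gives the first formula. For the second, let $\sigma^\circ$ be the relative interior. Then $\chi_c(\sigma^\circ\cap\{f_b\geq0\})$ is $(-1)^{\dim\sigma}$ if $f_b\geq0$ on $\sigma$, and $0$ otherwise. Now sum over $b$ and $\sigma$.
\end{proof}

\subsection{Globally generated bundles}\label{subsec-gg}
A \emph{generating family} of $\EE$ is a finite family of pairs $(e_i,w_i)_{i\in I}$, with $e_i\in H^0(X_\Sigma,\EE)_{w_i}$, that contains for each maximal cone $\sigma$ all the pairs $(b,w_{\sigma,b})$ for some choice of $B_\sigma$. A bundle is globally generated exactly when it has a generating family (\cite[Theorem 6.5]{KM}). Adding parallel copies of elements changes none of the ranks above. So we assume that the $e_i$ are distinct and regard $I$ as a spanning subset of $\M$. By \eqref{eq-adapted} and Lemma \ref{lem-integral},
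\begin{equation}\label{eq-gg}
F^x_t=\Span\{i\in I\mid\langle w_i,x\rangle\geq t\}\qquad(x\in N_\R,\ t\in\R).
\end{equation}
Any basis $B\subset I$ has at most $\rank F^x_t$ elements with $\langle w_i,x\rangle\geq t$. For $x\in\sigma$, equality holds for $B_\sigma$ and every $t$. Thus $B_\sigma$ maximizes $\sum_{i\in B}\langle w_i,x\rangle$, and $\det\EE$ is nef with polytope
\[
\Pi=\conv\Big\{\sum_{i\in B}w_i\ \Big|\ B\subset I\text{ is a basis}\Big\}.
\]
Conversely, \eqref{eq-gg} defines a globally generated bundle whenever each cone of $\Sigma$ has a basis of maximal weight throughout that cone.

\section{Matroid polytopes and the Euler characteristic of a convex set}\label{sec-convex}

In Sections \ref{sec-convex} and \ref{sec-local} we fix a real number $k\geq0$ and a matroid $\N$ of rank $r$ on a set $I$ with $m\geq1$ elements. Loops are allowed, and closure in $\N$ is written $\cl$. In the applications $\N=\M|I$.

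\subsection{Definitions}
A submodular function $f$ on the subsets of $I$ with $f(\emptyset)=0$ has the base polytope
\[
P(f)=\{a\in\R^I\mid a(I)=f(I),\ a(S)\leq f(S)\text{ for all }S\}.
\]
We use the following results of Edmonds (see \cite[Chapters 40, 44 and 46]{Schrijver}). We have $P(f+f')=P(f)+P(f')$. If $f$ and $f'$ are integer valued, every lattice point of this sum is a sum of lattice points of the summands. The polytope $P=P(\rank)$ is the convex hull of the $\delta_B$ for the bases $B$ of $\N$. Its face $P^x$ is the product, over the values $t$ of $x$, of the base polytopes of the minors $(\N|\{i\mid x_i\geq t\})/\{i\mid x_i>t\}$.

For $\emptyset\neq J\subset I$ put
\[
K_J=kP+\Delta_J\subset V=\{a\in\R^I\mid a(I)=kr+1\},
\]
and put $K_\emptyset=\emptyset$. By M\"obius inversion there are unique integers $c_J$, for $J\neq\emptyset$, with
\begin{equation}\label{eq-c}
\rank(S)=\sum_{J\cap S\neq\emptyset}c_J\qquad(S\subset I).
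\end{equation}

\begin{definition}[Euler characteristic and sections of a convex set]
For a convex set $C\subset\R^I$ let $\cS(C)=\{S\subset I\mid K_{I\setminus S}\cap C=\emptyset\}$, and put
\[
\chi(C)=\sum_{K_J\cap C\neq\emptyset}c_J,\qquad D(C)=\bigcap_{S\in\cS(C)}S,\qquad A(C)=\bigcap_{S\in\cS(C)}\cl(S).
\]
If $\N$ is a spanning restriction of $\M$, we also put $A_\M(C)=\bigcap_{S\in\cS(C)}\Span(S)$.
\end{definition}

Note that $D(C)=\{i\mid K_{\{i\}}\cap C\neq\emptyset\}$ and $D(C)\subset A(C)\subset A_\M(C)$.

\begin{proposition}\label{prop-translate}
Let $\EE$ be as in Section \ref{subsec-gg} and let $\N=\M|I$. Let $\psi=kh_\Pi+h_Q$, where $Q\subset M_\R$ is a polytope with $h_Q$ linear on the cones of $\Sigma$. Define $\pi:\R^I\to M_\R$ by $\pi(\delta_i)=w_i$, and put $C=\pi^{-1}(u-Q)$. Then
\[
H^0(X_\Sigma,\EE(\psi))_u=A_\M(C),\qquad\chi(X_\Sigma,\EE(\psi))_u=\chi(C).
\]
\end{proposition}

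\begin{proof}
By \eqref{eq-gg}, $F(x)$ is spanned by $S(x)=\{i\mid\langle w_i,x\rangle+\psi(x)\geq\langle u,x\rangle\}$. Since $\pi(P)=\Pi$, for $J\neq\emptyset$ we have
\[
O_J:=\{x\mid J\cap S(x)=\emptyset\}=\{x\mid h_{\pi(K_J)+Q}(x)<\langle u,x\rangle\}.
\]
This is an open convex polyhedron. It is empty exactly when $u\in\pi(K_J)+Q$, that is, when $K_J$ meets $C$. So $\cS(C)$ consists of the sets that contain some $S(x)$, and the first formula follows from Lemma \ref{lem-integral}. By that lemma and \eqref{eq-c}, the Euler characteristic is $(-1)^d\sum_Jc_J\,\chi_c(N_\R\setminus O_J)=\chi(C)$.
\end{proof}

We will often take $C$ to be a single point $a\in K_I$. Its coordinates are nonnegative. The function
\[
g(S)=a(S)-k\rank(S)
\]
is supermodular, with $g(\emptyset)=0$ and $g\leq g(I)=1$. We call $S$ \emph{positive} (for $a$) if $g(S)>0$. The closure of a positive set is positive. The inequalities defining $K_J$ show that
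\begin{equation}\label{eq-positive}
a\in K_J\iff J\text{ meets every positive set.}
\end{equation}
Hence $D(a)$ is the intersection of the positive sets, and $A(a)$ is the intersection of the positive flats.

\subsection{Sweeps}

\begin{definition}[Sweep]
A \emph{sweep} is a differentiable convex function $\varphi:\R^I\to\R$ that has a unique minimizer $z_J$ on each nonempty $K_J$. The $z_J$ are its \emph{critical points}, and the \emph{jump} at a critical point $a$ is $\mu(a)=\sum_{z_J=a}c_J$. A critical point is \emph{proper} if the coordinates of $\nabla\varphi(a)$ are not all equal. The sweep \emph{passes through} $C$ if there is a $\tau\in\R$ such that $K_J$ meets $C$ exactly when $\varphi(z_J)\leq\tau$.
\end{definition}

The jumps of a sweep add up to $r$. If it passes through $C$, the jumps at the critical points with $\varphi\leq\tau$ add up to $\chi(C)$.

Let $a$ be a critical point. Put $x=-\nabla\varphi(a)$ and $t=\langle a,x\rangle-kh_P(x)$, and let
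\[
T=\{i\mid x_i>t\},\qquad I'=\{i\mid x_i=t\},\qquad\N'=(\N|(T\cup I'))/T.
\]
Let $a'$ be the restriction of $a$ to $I'$. Primes will denote the objects attached to $\N'$.

\begin{lemma}\label{lem-jump}
With this notation, $I'\neq\emptyset$ and the following hold.
\begin{itemize}
\item[(a)] We have $a=z_{I\setminus T}$, $g(T)=0$ and $g(T\cup I')=1$. No subset of $T$ is positive.
\item[(b)] We have $a'\in K'_{I'}$ and $\mu(a)=\chi'(a')$.
\item[(c)] We have $D'(a')\subset D(a)$, and $A'(a')\subset\cl(S\cup T)$ for every positive set $S$.
\end{itemize}
\end{lemma}

\begin{proof}
By convexity, $z_J=a$ exactly when $a\in K_J^x=kP^x+\Delta_J^x$. This forces $\max_{i\in J}x_i=t$, that is, $J$ misses $T$ and meets $I'$. For such $J$, the face $K_J^x$ is the product of $K'_{J\cap I'}$ with a polytope in $\R^{I\setminus I'}$ that does not depend on $J$. As $a$ is critical, its restriction to $I\setminus I'$ lies in that polytope. Therefore
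\begin{equation}\label{eq-critical}
z_J=a\iff J\cap T=\emptyset\ \text{ and }\ a'\in K'_{J\cap I'}.
\end{equation}
In particular $a'\in K'_{I'}$ and $a=z_{I\setminus T}\in kP^x+\Delta_{I'}$. Together with \eqref{eq-positive} this gives (a).

For $S\subset I'$, equation \eqref{eq-c} shows that $\rank(S\cup T)-\rank(T)$ is the sum of the $c_J$ over those $J$ that miss $T$ and meet $S$. So $c'_{J'}$ is the sum of the $c_J$ with $J\cap T=\emptyset$ and $J\cap I'=J'$. Now \eqref{eq-critical} gives (b).

Let $S$ be positive and put $S_1=S\cap(T\cup I')$. Supermodularity, the bound $g\leq1$ and (a) give $g(S_1\cup T)\geq g(S_1)\geq g(S)$. Since $g'(S\cap I')=g(S_1\cup T)$, the set $S\cap I'$ is positive for $a'$. This gives (c).
\end{proof}

At a proper critical point $\N'$ has fewer elements than $\N$. At an improper one $T=\emptyset$ and $\mu(a)=\chi(a)$. We consider two conditions on a critical point:
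\begin{align}
\mu(a)&\leq\rank(D(a)\cup T)-\rank(T),\tag{D}\\
\mu(a)&\leq\rank(A(a)\cup T)-\rank(T).\tag{A}
\end{align}
Clearly (D) implies (A). By Lemma \ref{lem-jump}, (D) holds whenever $\chi'(a')$ is at most the rank of $D'(a')$ in $\N'$.

\begin{proposition}\label{prop-count}
Let $\varphi$ be a sweep passing through $C$. If all its critical points satisfy {\rm(D)}, then $\chi(C)=\rank D(C)$. If they all satisfy {\rm(A)}, then $\chi(C)=\rank A(C)=\rank A_\M(C)$.
\end{proposition}

\begin{proof}
List the critical points as $a^1,\dots,a^n$ with $\varphi$ nondecreasing. Let $\cS_\nu$ consist of $I$ and the sets $I\setminus J$ with $z_J\notin\{a^1,\dots,a^\nu\}$. Let $Y_\nu$ be the intersection over $S\in\cS_\nu$ of the sets $S$, $\cl(S)$ or $\Span(S)$, according to which of the three equalities we are proving. Then $Y_0\subset\dots\subset Y_n$, with $\rank Y_0=0$ and $\rank Y_n=r$.

Let $T$ be the set attached to $a^\nu$. By Lemma \ref{lem-jump}(a) we have $T\in\cS_{\nu-1}$, so $Y_{\nu-1}$ lies in the closure of $T$. If $a^\nu\in K_J$, then $z_J=a^\nu$ or $\varphi(z_J)<\varphi(a^\nu)$. Hence $\cS_\nu\subset\cS(a^\nu)$. So $Y_\nu$ contains $D(a^\nu)$ in the first case and $A(a^\nu)$ in the other two. Submodularity and the hypothesis give
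\[
\rank Y_\nu-\rank Y_{\nu-1}\geq\rank(Y_\nu\cup T)-\rank(T)\geq\mu(a^\nu).
\]
Both outer terms add up to $r$ as $\nu$ varies, so equality holds for each $\nu$. Finally, if $\nu$ is the number of critical points with $\varphi\leq\tau$, then $\cS_\nu=\cS(C)$ and $\chi(C)=\mu(a^1)+\dots+\mu(a^\nu)=\rank Y_\nu$.
\end{proof}

\begin{lemma}\label{lem-sweeps}
\begin{itemize}
\item[(a)] Let $C\subset V$ be closed and convex, and let $z\in C$. There is a sweep through $C$ with global minimum at $z$, all of whose critical points other than $z$ are proper.
\item[(b)] Let $\pi:\R^I\to\R^d$ be linear, and let $C=\pi^{-1}(Z)$ for a polytope $Z$. There is a sweep through $C$ with $|I'|\leq d+1$ at every critical point.
\end{itemize}
\end{lemma}

\begin{proof}
The squared distance to a nonempty closed convex set is convex and differentiable. For small $\epsilon>0$ we take, respectively,
\[
\varphi(a)=\dist(a,C)^2+\epsilon|a-z|^2,\qquad
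\varphi(a)=\dist(\pi a,Z)^2+\epsilon\big(|\pi a|^2+\langle a,\xi\rangle\big).
\]
In both cases the minimum of the first term on $K_J$ is zero if $K_J$ meets $C$ and positive otherwise. So a threshold $\tau$ exists when $\epsilon$ is small.

In (a), $\varphi$ is strictly convex. At a point of $V$ its gradient has coordinate sum zero, and it vanishes only at $z$. This proves (a).

In (b), for each partition of $I$ consider the subspace $L+(\ker\pi)^\perp$, where $L$ consists of the vectors that are constant on the blocks. Choose $\xi$ outside each of these subspaces that is not all of $\R^I$. Given $a$, let $L$ correspond to the level sets of $x=-\nabla\varphi(a)$. Since $x+\epsilon\xi\in(\ker\pi)^\perp$, we must have $L+(\ker\pi)^\perp=\R^I$. So $x$ has at least $m-d$ level sets, and each has at most $d+1$ elements.

It remains to check uniqueness in (b). By strict convexity in $\pi a$, two minimizers on $K_J$ have the same image under $\pi$, and hence the same gradient $-x$. Both lie in $K_J^x$, on which the coordinate sum over each level set of $x$ is constant. Their difference therefore lies in $L^\perp\cap\ker\pi=0$.
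\end{proof}

\section{Inequalities at a critical point}\label{sec-local}

We now verify (D) and (A) by induction on $m$. To handle improper critical points we move the minimum of the sweep out of $K_I$, using the following observation:
\begin{itemize}
\item[$(*)$] If $m\geq2$, then any $n\leq m-1$ linear functionals on $\R^I$ are simultaneously nonnegative at some $v\neq0$ with $v(I)=0$.
\end{itemize}
Indeed, one takes $v$ in the kernel of all but one of them and chooses its sign.

\begin{lemma}\label{lem-escape}
Suppose that every proper critical point of every sweep has nonnegative jump and satisfies {\rm(D)} (respectively {\rm(A)}). Let $S_1,\dots,S_n$ be positive sets for $a\in K_I$, where $1\leq n\leq m-1$. Then $\chi(a)$ is at most the rank of $\bigcap_lS_l$ (respectively of $\bigcap_l\cl(S_l)$).
\end{lemma}

\begin{proof}
By $(*)$ there is a point $z\in V\setminus K_I$ with $z(S_l)\geq a(S_l)$ for all $l$. Let $C$ be the segment from $a$ to $z$. On $C$ the coordinate sum over $S_l$ exceeds $k\rank(S_l)$, so $S_l\in\cS(C)$.

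We apply Lemma \ref{lem-sweeps}(a) twice. The sweep through $C$ with minimum at $a$ has jump $\chi(a)$ at $a$ and nonnegative jumps elsewhere. Thus $\chi(a)\leq\chi(C)$. The sweep with minimum at $z$ has only proper critical points. By Proposition \ref{prop-count}, $\chi(C)$ is the rank of $D(C)\subset\bigcap_lS_l$ (respectively of $A(C)\subset\bigcap_l\cl(S_l)$).
\end{proof}

\subsection{The corank bound}

\begin{proposition}\label{prop-corank}
If $k\geq m-r$, then every critical point of every sweep satisfies {\rm(D)}, and $\chi(a)=\rank D(a)$ for all $a\in K_I$.
\end{proposition}

\begin{proof}
The second assertion follows from the first by Lemma \ref{lem-sweeps}(a) and Proposition \ref{prop-count}. The number $m-r$ does not increase when passing to a minor. So by induction and Lemma \ref{lem-jump}, proper critical points have nonnegative jump and satisfy (D). It remains to prove $\chi(a)\leq\rank D(a)$ for $a\in K_I$. For $m=1$ both sides equal $r$, so let $m\geq2$.

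Write $D(a)$ as an intersection of $n\geq1$ positive sets, with $n$ minimal. If $n\leq m-1$, Lemma \ref{lem-escape} applies. Otherwise, by minimality, each of the sets omits an element that lies in all the others. Hence $n=m$, and the sets are the $I\setminus\{i\}$. No set $S$ with $|S|\leq m-2$ is positive, since $S$ and the $I\setminus\{i\}$ with $i\in S$ would form a smaller family. By \eqref{eq-positive}, $a\in K_J$ exactly when $|J|\geq2$. Now $c_{\{i\}}$ is $1$ for a coloop and $0$ otherwise. So $\chi(a)$ is the rank $r_0$ of the set $I_0$ of non-coloops.

Suppose that $r_0\geq1$. Then $k\geq m-r\geq1$ and $|I_0|=r_0+m-r\geq2$. Thus $I\setminus I_0$ is not positive, and $g(I_0)=1-g(I\setminus I_0)\geq1$. For $i\in I_0$ we have $1-a_i=g(I\setminus\{i\})>0$. Therefore
\[
kr_0+1\leq a(I_0)<|I_0|\leq r_0+k.
\]
This says $(k-1)(r_0-1)<0$, which is false. Hence $\chi(a)=0$.
\end{proof}

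\subsection{The rank bound}
For condition (A) we have to lift sections from the minor $\N'$ to $\N$.

\begin{lemma}\label{lem-lift}
If $k\geq\max\{1,r-2\}$, then $A'(a')\subset\cl(A(a)\cup T)$ at every critical point $a$.
\end{lemma}

\begin{proof}
Write $A'=A'(a')$. We first claim that if $F_1,\dots,F_n$ are positive flats with intersection $G$, and $1\leq n\leq k+1$, then $A'\subset\cl(G\cup T)$.

If $G\cup T$ contains a positive set, this follows from Lemma \ref{lem-jump}(c). Otherwise, by \eqref{eq-positive}, we can write $a=kp+y$ with $p\in P$ and $y\in\Delta_{I\setminus(G\cup T)}$. From $g(T)=0$ we get $p(T)=\rank(T)$. Positivity of the $F_l$ gives
\[
k\sum_l\big(\rank(F_l)-p(F_l)\big)<\sum_ly(F_l)\leq n-1\leq k.
\]
Write $p$ as a convex combination of vertices $\delta_B$ with positive coefficients. Each of these bases contains a basis of $T$. For one of them, the integer $\sum_l(\rank(F_l)-|B\cap F_l|)$ is less than $1$, so this $B$ also contains a basis of each $F_l$. By Lemma \ref{lem-jump}(c),
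\[
A'\subset\bigcap_l\cl(F_l\cup T)=\bigcap_l\cl\big(B\cap(F_l\cup T)\big)=\cl\big(B\cap(G\cup T)\big).
\]
This proves the claim.

Now write $A(a)=F_1\cap\dots\cap F_n$ with the $F_l$ positive flats and $n\geq1$ minimal. By the claim we may assume $n>k+1$, so $n\geq3$ and $n\geq r$. Choose $b_l\notin F_l$ lying in all the other $F_j$. These elements are independent. Hence $n=r$, the $b_l$ form a basis, and $F_l=\cl\{b_j\mid j\neq l\}$. Applying the claim to $r-1$ of the flats gives $A'\subset\cl(T\cup\{b_l\})$ for every $l$.

Suppose that some $e\in A'$ lies outside $\cl(T)$. By the exchange property, every $b_l$ lies in $\cl(T\cup\{e\})\setminus\cl(T)$. So $\rank(T)=r-1$ and $a(T)=k(r-1)$. A loop $i$ has $a_i=0$, since otherwise $\{i\}$ is positive and Lemma \ref{lem-jump}(c) gives $A'\subset\cl(T)$. A non-loop lies in at most $r-1$ of the $F_l$, with equality only if it is parallel to some $b_l$. In particular, a non-loop of $T$ lies in at most $r-2$ of them. Therefore
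\[
kr(r-1)<\sum_la(F_l)\leq(r-1)a(I)-a(T)=(r-1)(kr+1-k).
\]
This contradicts $k\geq1$. Hence $A'\subset\cl(T)$.
\end{proof}

\begin{proposition}\label{prop-rank}
If $k\geq\max\{1,r-2\}$, then every critical point of every sweep satisfies {\rm(A)}, and $\chi(a)=\rank A(a)$ for all $a\in K_I$.
\end{proposition}

\begin{proof}
Again the second assertion follows from the first. By Proposition \ref{prop-corank} we may assume $m\geq r+2$. At a proper critical point, induction and Lemma \ref{lem-jump}(b) give
\[
\mu(a)=\rank(A'(a')\cup T)-\rank(T)\geq0,
\]
and (A) follows from Lemma \ref{lem-lift}. It remains to prove $\chi(a)\leq\rank A(a)$ for $a\in K_I$. The flat $A(a)$ is an intersection of at most $\max\{1,r\}\leq m-1$ positive flats, so Lemma \ref{lem-escape} applies.
\end{proof}

\subsection{Nonnegativity of the jumps}

\begin{proposition}\label{prop-nonneg}
If $k\geq1$, then $\chi(a)\geq0$ for all $a\in K_I$, and all jumps of all sweeps are nonnegative.
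\end{proposition}

\begin{proof}
By induction and Lemma \ref{lem-jump}(b), proper critical points have nonnegative jump. So it suffices to prove the first assertion. By Proposition \ref{prop-corank} we may assume $m\geq r+2$.

Suppose that $\chi(a)<0$, and consider the sweep $\varphi(y)=|y-a|^2$. Its jump at $a$ is $\chi(a)$, so its other jumps are nonnegative integers with sum at least $r+1$. Choose $n\leq r+1$ critical points $z^1,\dots,z^n$, different from $a$, whose jumps have sum at least $r+1$. By $(*)$ there is a point $z^0\in V\setminus K_I$ with $\langle z^l-a,z^0-a\rangle\leq0$ for $1\leq l\leq n$. Define affine functions
\[
f_0=0,\qquad f_l(y)=|y-a|^2-|y-z^l|^2\quad(1\leq l\leq n).
\]
Then $f_l(z^l)>f_j(z^l)$ for all distinct $j,l\in\{0,\dots,n\}$. Thus for small $\eta>0$ the strictly convex function $\max_l\big(f_l(y)+\eta|y-z^l|^2\big)$ agrees with its $l$-th term near $z^l$. Convolve it with a smooth, even, nonnegative function of integral $1$ and small support. Near each $z^l$ this only adds a constant. We obtain a strictly convex sweep $\tilde\varphi$ with
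\[
\nabla\tilde\varphi(z^0)=0,\qquad\nabla\tilde\varphi(z^l)=\nabla\varphi(z^l)\quad(1\leq l\leq n).
\]

For $l\geq1$, the point $z^l$ minimizes $\varphi$ and $\tilde\varphi$ on the same polytopes $K_J$, so it has the same jump for both. An improper critical point of $\tilde\varphi$ would minimize $\tilde\varphi$ on $V$, and so would equal $z^0\notin K_I$. Hence all jumps of $\tilde\varphi$ are nonnegative, and their sum is at least $r+1$. This is a contradiction, since the sum is $r$.
\end{proof}

\section{Sections and Euler characteristic of a globally generated bundle}\label{sec-proofs}

\subsection{Twists by the determinant}

\begin{proof}[Proof of the vanishing in Theorem \ref{thm-main}, and of Theorems \ref{thm-division} and \ref{thm-positive}]
Let $\FF=\EE\otimes(\det\EE)^k\otimes\LL$ and fix $u\in M$. If $\LL$ is nef, let $Q$ be its polytope. Otherwise the function of $\LL$ is $\psi_\omega+\psi_1$ with $\psi_1$ ample. For small $\epsilon>0$ we have $\epsilon\psi_\omega+\psi_1=h_Q$ for a polytope $Q$. The flat $F^{\bv_\rho}_t$ depends only on $\lceil t\rceil$, so replacing $\psi_\omega$ by $\epsilon\psi_\omega$ does not change the flats $F(\bv_\rho)$. In either case, Proposition \ref{prop-translate} gives
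\[
H^0(X_\Sigma,\FF)_u=A_\M(C),\qquad\chi(X_\Sigma,\FF)_u=\chi(C),\qquad C=\pi^{-1}(u-Q).
\]
Let $\varphi$ be the sweep through $C$ given by Lemma \ref{lem-sweeps}(b).

Suppose that $k\geq\min\{d,m-r\}$. At a critical point, $\N'$ has at most $d+1$ elements. If it has rank $0$, the jump is $0$. Otherwise $|I'|-\rank\N'\leq\min\{d,m-r\}$, and Proposition \ref{prop-corank} applies to $\N'$. So every critical point satisfies (D), and Proposition \ref{prop-count} gives
\[
\chi(C)=\rank D(C)=\rank A_\M(C).
\]
The flat $A_\M(C)$ is therefore spanned by its subset $D(C)=\{i\mid u-w_i\in k\Pi+Q\}$. This proves Theorem \ref{thm-division}, and the vanishing for $k\geq d$. For $k\geq\max\{1,r-2\}$, the vanishing follows from Propositions \ref{prop-rank} and \ref{prop-count}.

Two cases with $\kappa(r,d)=0$ remain. If $r=1$, the only nonzero $c_J$ is $c_I=1$. Then $\chi(C)$ and $\rank A_\M(C)$ are both $1$ if $C$ meets $K_I$, and both $0$ otherwise. Now let $(r,d)=(2,1)$. The function $\psi=kh_\Pi+h_Q$ has $\psi(1)+\psi(-1)\geq0$, so by \eqref{eq-gg} every $e_i$ lies in $F(1)$ or in $F(-1)$. Any two flats in rank $2$ form a modular pair. Hence $\rank(F(1)\cap F(-1))=\rank F(1)+\rank F(-1)-2$, as required.

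Finally, for $k=1$ the jumps of $\varphi$ are nonnegative by Proposition \ref{prop-nonneg}. Their sum is $r$ and $\chi(C)$ is a partial sum. This proves Theorem \ref{thm-positive}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-threshold}]
Put $\EE_1=\EE\otimes\LL^p$. Under either hypothesis the line bundle $\LL^{n-p}\otimes(\det\EE_1)^{-\kappa(r,d)}$ is admissible. Apply Theorem \ref{thm-main} to $\EE_1$.
\end{proof}

\subsection{Tautological bundles}

\begin{proof}[Proof of Theorem \ref{thm-taut}]
The bundle $\EE_\M$ is given by \eqref{eq-gg} with $I=\M$ and $w_i=\delta_i$. The polytope $Q$ is the base polytope of an integer valued submodular function. Fix a lattice point $u$ and put $D=\{i\mid u-\delta_i\in Q\}$. By the decomposition of lattice points recalled in Section \ref{sec-convex}, $u\in Q+\Delta_J$ exactly when $J$ meets $D$. Apply Proposition \ref{prop-translate} with $k=0$. The flat of sections is $\Span(D)$, and the Euler characteristic is $\sum_{J\cap D\neq\emptyset}c_J=\rank(D)$.
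\end{proof}

\section{Optimality of the exponent}\label{sec-optimal}

We take the fan of $\P^{n-1}$ in $\R^n/\R\delta_{[n]}$ with rays generated by the $-\delta_j$. Its maximal cones are $\sigma_j=\{x\mid x_j=\max_lx_l\}$, and $\O(\ell)$ has the function $\ell\max_lx_l$. Let $\EE$ be given by \eqref{eq-gg}, and let $u$ be a weight for $\EE\otimes\O(\ell)$. The flat $F_j=F(-\delta_j)$ is spanned by the generators whose weight has $j$-th coordinate at most $u_j$, and
\begin{equation}\label{eq-projective}
\chi(\P^{n-1},\EE\otimes\O(\ell))_u=\sum_{J\subsetneq[n]}(-1)^{n-1-|J|}\rank\bigcap_{j\in J}F_j.
\end{equation}
In the examples $s$ is a positive integer.

\begin{example}\label{ex-graph}
Let $n\geq2$ and let $\M$ be the graphic matroid of the complete bipartite graph $K_{2,n}$. It has rank $n+1$ and is the union of $n$ paths $L_1,\dots,L_n$ of length two. Give both edges of $L_j$ the weight $s\delta_j$. On $\sigma_j$, a basis of maximal weight consists of $L_j$ and one edge from each other path. We get a globally generated bundle $\EE$ on $\P^{n-1}$ with $\det\EE\cong\O(s)$ and $d=r-2=m-r=n-1$.

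Take $\ell=(n-1)s-n$ and $u=(s-1,\dots,s-1)$, whose coordinate sum is $\ell+s$. Then $F_j=\M\setminus L_j$. For $J\neq[n]$ the flat $\bigcap_{j\in J}F_j$ has rank $n+1-|J|$, and for $J=[n]$ it is empty. Thus $h^0=0$, while \eqref{eq-projective} gives $\chi=1$. So vanishing fails for $\EE\otimes\O(ds-d-1)$. By Corollary \ref{cor-threshold}, with $p=0$ and $q=s$, it holds for $\EE\otimes\O(\ell)$ whenever $\ell\geq ds-d$.
\end{example}

\begin{example}\label{ex-tangent}
Let $\M=U_{2,3}$ and give $e_j$ the weight $-s\delta_j$. On $\sigma_j$ the other two elements form a basis of maximal weight. We get a globally generated bundle on $\P^2$ with determinant $\O(s)$. For $\ell=s-3$ and $u=(-1,-1,-1)$ we have $F_j=\{e_j\}$. So \eqref{eq-projective} gives $\chi=2-3=-1$.
\end{example}

\begin{proof}[Proof of the optimality in Theorem \ref{thm-main}]
Let $0\leq\theta<\kappa=\kappa(r,d)$. If $r\geq3$, take Example \ref{ex-graph} with $n=\kappa+1$. If $r=2$, take Example \ref{ex-tangent}. The rank and dimension of the example are at most $r$ and $d$, and $\ell>\theta s$ for large $s$.

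To raise the dimension, pull the bundle back to the product with $\P^1$ and tensor the line bundle with the $\O(1)$ whose polytope is $[0,1]$. In weight $(u,0)$ the two new rays have the flat $\M$, so $\chi$ and $h^0$ are unchanged. To raise the rank, add a trivial line bundle as a coloop. This changes $\chi$ and $h^0$ by the corresponding numbers for a nef line bundle, and those are equal.
\end{proof}

\begin{example}\label{ex-ample}
On $\P^1$ let $\M=U_{3,4}$, $\Phi(1)=(s,0,-s,-s)$ and $\Phi(-1)=(-s,-s,0,s)$. Adjoin the intersection point $e$ of the lines $\{1,2\}$ and $\{3,4\}$. The basis $\{1,e,4\}$ then splits the bundle into three summands of degree $0$. So $\EE\otimes\O(1)$ is ample in the sense of \cite[Section 9.2]{KM}, and its splitting type does not depend on $s$.

Give $\O(\ell)$ the function with $\psi(1)=\ell$ and $\psi(-1)=0$, and take $u=0$. For $0\leq\ell<s$ we find $F(1)=\{1,2\}$ and $F(-1)=\{3,4\}$. Hence $h^0=0$ and $\chi=1$. Thus Theorem \ref{thm-main} fails for ample bundles with any fixed exponent.
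\end{example}

\section{Matroid extensions and splitting}\label{sec-extension}

If $\M$ is a spanning restriction of another loop-free matroid, a bundle with matroid $\M$ extends to it by replacing each $F^x_t$ with its span. \emph{Equivalence} of bundles is the equivalence relation generated by this operation (\cite[Sections 8 and 9]{KM}). It preserves the rank of every union of flats $F^x_t$. In particular it preserves the determinant and, by Lemma \ref{lem-integral}, the Euler characteristics of all twists.

\subsection{An obstruction in the whole extension class}
We use a higher rank version of the V\'amos matroid, which is the case $n=3$ below. The V\'amos matroid plays a similar role in \cite[Section 8]{KM}.

\begin{proof}[Proof of Theorem \ref{thm-extension}(a)]
Put $n=r-1\geq3$. Define $f$ on the subsets of $\{0,1,\dots,n\}$ as follows. Let $f(\emptyset)=0$ and $f(S)=|S|+1$ for $\emptyset\neq S\subset[n]$. For every $S\subset[n]$ let
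\[
f(S\cup\{0\})=n-1+\min\big\{2,\ |S\cap\{1,2\}|+2|S\setminus\{1,2\}|\big\}.
\]
Both $f(S)$ and $f(S\cup\{0\})$ are nondecreasing and submodular in $S\subset[n]$. Their difference is $n-1$ for $S=\emptyset$, is $n-2$ for $S=\{1\}$ and $S=\{2\}$, and is $n-|S|$ otherwise. This is nonnegative and nonincreasing, so $f$ is nondecreasing and submodular. By \cite{Helgason}, such an integer valued function comes from a matroid $\M$ that is a disjoint union of independent sets $L_0,\dots,L_n$, in the sense that $\rank\bigcup_{j\in S}L_j=f(S)$.

Give the elements of $L_j$ the weight $n\delta_j$. Then \eqref{eq-gg} defines a globally generated bundle $\EE$ of rank $r$ on $X_r$, with $\Pi=nP(f)$. Let $k=n-2$ and $u=(n^2-n-1)\delta_{[n]}$. For $\emptyset\neq S\subset[n]$ we have
\[
\frac{u(S)}{n}-kf(S)=\frac{(n-1)|S|}{n}-(n-2).
\]
This is $1$ for $S=[n]$, is $1/n$ for $|S|=n-1$, and is negative otherwise. The left side does not increase when $0$ is added to $S$. Hence $u\in\pi(K_J)$ exactly when $J$ meets at least two of $L_1,\dots,L_n$. By Proposition \ref{prop-translate} and \eqref{eq-c},
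\[
\chi(X_r,\EE\otimes(\det\EE)^k)_u=f([n])-\sum_{j=1}^n\big(f([n])-f([n]\setminus\{j\})\big)=1.
\]

Let $\EE'$ be equivalent to $\EE$, and let $G_S$ be its flat $F^{\delta_S}_t$ for $0<t\leq n$. Then $\rank(G_S\cup G_{S'})=f(S\cup S')$. So $G_S$ increases with $S$, and by submodularity
\begin{equation}\label{eq-modular}
G_S\cap G_{S'}=G_{S\cap S'}\quad\text{whenever}\quad f(S)+f(S')=f(S\cup S')+f(S\cap S').
\end{equation}
Suppose that $e$ is a section of $\EE'\otimes(\det\EE')^k$ of weight $u$. Taking $x=\delta_{[n]\setminus\{j\}}$ shows that $e\in G_{[n]\setminus\{j\}}$ for every $j\in[n]$. Any two intersecting subsets of $[n]$ satisfy the condition in \eqref{eq-modular}, so $e\in G_{\{j\}}$ for all $j\in[n]$. Applying \eqref{eq-modular} to $\{0,1\}$ and $\{0,2\}$ gives $e\in G_{\{0\}}$. Applying it to $\{0\}$ and $\{3\}$ gives $e\in G_\emptyset=\emptyset$. So $h^0=0$ in weight $u$, while $\chi=1$.
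\end{proof}

\subsection{Splitting over $\P^1$}

\begin{proof}[Proof of Theorem \ref{thm-extension}(b)]
Refine the two filtrations of $\EE$ to complete flags of flats $F_0\subset\dots\subset F_r$ and $G_0\subset\dots\subset G_r$. Let
\[
W_j=\{i\in[r]\mid\rank(F_i\cup G_j)=\rank(F_{i-1}\cup G_j)\}.
\]
Then $|W_j|=j$ and $\rank(F_i\cup G_j)=|[i]\cup W_j|$. By submodularity $W_j\subset W_{j+1}$. Replacing $F_i$ by $[i]$ and $G_j$ by $W_j$ defines a bundle $\EE_0$ with the Boolean matroid on $[r]$, that is, a direct sum of line bundles.

In each of the two matroids, add one at a time elements $f_i$ and $g_j$, for $1\leq i,j\leq r$, freely to the $i$-th flat of the first flag and the $j$-th flat of the second. Recall that adding $e$ freely to a flat $F$ gives a matroid with
\[
\rank(Y\cup\{e\})=\min\{\rank(Y)+1,\ \rank(Y\cup F)\}
\]
(\cite[Section 7.2]{Oxley}). By repeated use of this formula, the rank of a set of new elements depends only on the numbers $\rank(F_i\cup G_j)$. So the two enlarged matroids have the same restriction $\M_1$ to the $2r$ new elements.

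In both, $f_1,\dots,f_i$ is a basis of the $i$-th flat of the first flag, and likewise for the $g_j$. Thus $\M_1$ has rank $r$. The flags spanned by the $f_i$ and by the $g_j$, indexed as in $\EE$, define a bundle $\EE_1$ over $\P^1$ with matroid $\M_1$. Its extension to the first enlarged matroid equals that of $\EE$, and its extension to the second equals that of $\EE_0$. Hence $\EE$ is equivalent to $\EE_0$.
\end{proof}

\begin{thebibliography}{KhM}

\bibitem[CK]{CK} S. Chong and K. Kaveh, \emph{On Ehrhart theory for tropical vector bundles}, arXiv:2603.05292.

\bibitem[Eur]{Eur} C. Eur, \emph{Cohomologies of tautological bundles of matroids}, arXiv:2307.04813.

\bibitem[Gri]{Griffiths} P. Griffiths, \emph{Hermitian differential geometry, Chern classes, and positive vector bundles}, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 185--251.

\bibitem[Hel]{Helgason} T. Helgason, \emph{Aspects of the theory of hypermatroids}, in Hypergraph Seminar, Lecture Notes in Math. 411, Springer, 1974, 191--213.

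\bibitem[KM]{KM} K. Kaveh and C. Manon, \emph{Tropical vector bundles and matroids}, arXiv:2405.03576.

\bibitem[KhM]{KhM} B. Khan and D. Maclagan, \emph{Tropical vector bundles}, arXiv:2405.03505.

\bibitem[LP]{LP} M. Larson and E. Partida, \emph{Hodge theory for combinatorial projective bundles}, arXiv:2604.21925.

\bibitem[NW]{NW} K.-H. Nguyen-Dang and Z. Wang, \emph{Chern flow and Chern moment algebras}, arXiv:2609.02850.

\bibitem[Oxl]{Oxley} J. Oxley, \emph{Matroid theory}, second edition, Oxford University Press, 2011.

\bibitem[Sch]{Schrijver} A. Schrijver, \emph{Combinatorial optimization: polyhedra and efficiency}, Springer, 2003.

\bibitem[Sko]{Skoda} H. Skoda, \emph{Morphismes surjectifs de fibr\'es vectoriels semi-positifs}, Ann. Sci. \'Ecole Norm. Sup. (4) 11 (1978), 577--611.

\bibitem[Tre]{Treumann} D. Treumann, \emph{Morse theory and toric vector bundles}, arXiv:1010.4071.

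\bibitem[Wan]{Wang} Y. Wang, \emph{Grothendieck weights and K-theoretic positivity for matroids}, arXiv:2608.09844.

\end{thebibliography}

\end{document}
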